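# A one-line proof of the logarithmic and $L_p$ Minkowski inequalities for coconvex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Ye and Zhu proved the $L_p$ Minkowski and Brunn–Minkowski inequalities for $C$-coconvex sets for $0\le p<1$. They deduced that such a set is determined by its cone-volume measure, which answered a question of Schneider. We show that these results, with their equality cases, follow directly from the definition of the support function and the inequality between power means. No earlier Brunn–Minkowski inequality, mixed volume theory, approximation or variational formula is used. The proof works for every $p<n$, and the inequalities fail for $p>n$. We also give a short proof of the accompanying existence theorem.

## 1. Introduction

### Notation

Let $C\subset\mathbb R^n$, $n\ge2$, be a pointed closed convex cone with interior points. Put
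$$C^*=\{u: u\cdot x\ge0\text{ for all }x\in C\},\qquad \Sigma=S^{n-1}\cap\operatorname{int}C,\qquad \Omega=S^{n-1}\cap\operatorname{int}C^*.$$
A closed convex set $K\subset C$ is *$C$-close*, and $C\setminus K$ is *$C$-coconvex*, if the covolume $V(K)=\operatorname{vol}(C\setminus K)$ is positive and finite. Its support function is
$$h_K(u)=\inf_{x\in K}x\cdot u,\qquad u\in C^*.$$
Its surface area measure $S_K$ is the image of $\mathcal H^{n-1}$ on $\partial K\cap\operatorname{int}C$ under the inner unit normal map. The $L_p$ surface area measure and the cone-volume measure are the measures on $\Omega$ given by
$$dS_{p,K}=h_K^{1-p}\,dS_K,\qquad dV_K=\tfrac1n h_K\,dS_K .$$
The total mass of $V_K$ is $V(K)$, by (5) below. We use inner normals to avoid signs. Replacing $u$ by $-u$ gives the conventions of [9, 14].

The Wulff shape of a bounded positive function $f$ on a nonempty set $\omega\subset\Omega$ is
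$$[f]=\{x\in C: x\cdot u\ge f(u)\text{ for all }u\in\omega\}.$$

For a positive function $f$ and a finite nonzero measure $\sigma$ of mass $|\sigma|$, write
$$M_p(f;\sigma)=\Big(\frac1{|\sigma|}\int f^p\,d\sigma\Big)^{1/p}\quad(p\ne0),\qquad M_0(f;\sigma)=\exp\Big(\frac1{|\sigma|}\int\log f\,d\sigma\Big).$$
For $p\le0$ the value $0$ is allowed. Let $M_p^\tau(a,b)$ be the same mean of two numbers $a,b>0$ with weights $1-\tau$ and $\tau$. If $p<n$ and $M_n(f;\sigma)<\infty$, Jensen's inequality gives
$$M_p(f;\sigma)\le M_n(f;\sigma),\quad\text{with equality only if $f$ is constant $\sigma$-a.e.}\tag{1}$$

### Results

**Theorem 1.** *Let $K,L$ be $C$-close and let $-\infty<p<n$.*

**(a)** *(Minkowski inequality.) We have*
$$M_p\Big(\frac{h_L}{h_K};V_K\Big)\le\Big(\frac{V(L)}{V(K)}\Big)^{1/n},$$
*with equality if and only if $K$ and $L$ are dilates.*

**(b)** *(Brunn–Minkowski inequality.) Let $0<\tau<1$ and $f=M_p^\tau(h_K,h_L)$ on $\Omega$. Then $W=[f]$ is $C$-close and*
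$$V(W)^{1/n}\le M_p^\tau\big(V(K)^{1/n},V(L)^{1/n}\big),$$
*with equality if and only if $K$ and $L$ are dilates. If $p\le1$, then $h_W=f$ on $\Omega$.*

**(c)** *(Uniqueness.) If $S_{p,K}=S_{p,L}$, then $K=L$. In particular, $V_K=V_L$ implies $K=L$.*

For $p=0$, parts (a) and (b) read
$$\frac1{V(K)}\int_\Omega\log\frac{h_L}{h_K}\,dV_K\le\frac1n\log\frac{V(L)}{V(K)},\qquad V\big([h_K^{1-\tau}h_L^\tau]\big)\le V(K)^{1-\tau}V(L)^\tau .$$
For $0<p<n$, taking $\tau=1/2$ and rescaling turns (b) into
$$V\big([(h_K^p+h_L^p)^{1/p}]\big)^{p/n}\le V(K)^{p/n}+V(L)^{p/n}.$$

**Theorem 2.** *Let $p\in\mathbb R$, and let $\mu$ be a nonzero finite Borel measure concentrated on a relatively closed set $\omega\subset\Omega$. Assume that $\omega$ is compact or that $p>0$. Then there is a $C$-close set $K=[h_K|_\omega]$ with*
$$\mu=c\,S_{p,K},\qquad c=\frac1{nV(K)}\int h_K^p\,d\mu .$$
*If $\omega$ is compact, then $C\setminus K$ is bounded. If $p\ne n$, one can take $c=1$.*

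### Previous results

Following work of Khovanskiĭ and Timorin [5] and of Milman and Rotem [6], Schneider [9] proved Theorem 1 for $p=1$ and asked whether (c) holds for $p=0$. Yang, Ye and Zhu proved Theorem 1 for $0\le p<1$; see [14, Theorems 3.1, 3.2, 5.1, 5.3, 7.1–7.3 and Remark 5.1].

The known route to (a), and hence to the answer to Schneider's question, has four steps.

1. Prove the Brunn–Minkowski inequality for $p=1$, with its equality case.
2. Construct mixed volumes of unbounded coconvex sets by approximation, and prove their integral representation.
3. Differentiate to obtain the Minkowski inequality for $p=1$, with its equality case.
4. Apply Jensen's inequality.

Steps 1–3 are in [9] and step 4 is in [14]. The recent Orlicz extension [10] also takes the outcome of steps 1–3 as its input.

Step 1 has been simplified. Fillastre [3] gave a short proof for bounded coconvex sets. The simplest general proof I know compares the Minkowski sum with the radial sum; see Wang and Xiang [11], and Wang, Xu, Zhou and Zhu [12], who build on [6]. Substituting it for step 1 still leaves steps 2–4.

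Theorem 2 for compact $\omega$ is due to Schneider [9] for $p=0,1$, and is [14, Theorems 6.1 and 6.2] for $p\neq0$. For arbitrary finite measures, existence is due to Schneider for $p=0,1$ and to Ai, Ye and Zhu for $0<p<1$, by a further approximation; see [2]. Ai, Yang and Ye [1] prove existence results for the more general $L_p$ dual problem, and uniqueness results for $p\le q$. Our setting is their case $q=n$.

### What is new

The main contribution is the direct proof of (a), which is line (7) below. It removes steps 1–3 altogether, and Schneider's inequality comes out as a special case. The equality case is simply that of (1).

The proof of (b) extends the radial-sum idea of [6, 11, 12] to all $p<n$. It needs no limit $p\to0$ and does not use (a). As far as I know, (a) and (b) are new for $1<p<n$, as is the sharpness of the bound $n$. In view of [1], I claim no priority for the range of $p$ in (c).

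Comparisons of support and radial functions are familiar in the dual theory of convex bodies; see Zhao [15] and Xi and Zhang [13]. For convex bodies they give volume inequalities for $p\ge n$. For coconvex sets the comparison is reversed, so it covers $p\le n$, which includes $p=0$ and $p=1$.

Theorem 2 is proved with the usual extremal problem [9, 14] and the method of Huang, Lutwak, Yang and Zhang [4] of differentiating along rays. Compact and noncompact supports are treated at once.

## 2. Polar coordinates

This section records standard elementary facts. Let $K$ be $C$-close.

**Normals.** We start with an observation about unit vectors $u$.

$(*)$ *If $D=\{x\in C:x\cdot u<t\}$ is nonempty and has finite volume, then $u\in\Omega$.*

Indeed, $D$ contains a ball $B$. If $u\notin\Omega$, then $z\cdot u\le0$ for some $z\in C\setminus\{0\}$. So $D$ contains $B+[0,\infty)z$, which has infinite volume.

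Apply $(*)$ to open halfspaces that miss $K$. It shows that:

- the inner unit normals of $K$ at points of $\partial K\cap\operatorname{int}C$ lie in $\Omega$;
- $h_K=0$ on $\partial\Omega$;
- $K=[h_K|_\Omega]$, since each point of $C\setminus K$ can be strictly separated from $K$.

As $K\ne C$, the last statement gives $0\notin K$. Hence $0<h_K\le\operatorname{dist}(0,K)$ on $\Omega$.

**Radial functions.** Let $f$ be bounded and positive on $\omega\subset\Omega$, and let $v\in\operatorname{int}C$. Then $rv\in[f]$ if and only if $r\ge\rho_{[f]}(v)$, where
$$\rho_{[f]}(v)=\sup_{u\in\omega}\frac{f(u)}{u\cdot v}.\tag{2}$$
This is finite because $\min_{u\in\overline\Omega}u\cdot v>0$. It is convex in $v$, hence continuous. Polar coordinates give
$$V([f])=\frac1n\int_\Sigma\rho_{[f]}(v)^n\,dv.\tag{3}$$

All this applies to $K=[h_K|_\Omega]$. Thus $\partial K\cap\operatorname{int}C=\{\rho_K(v)v:v\in\Sigma\}$. The function $\rho_K$ determines $K$, since $K$ is the closure of its interior.

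Since $\rho_K(v)v\in K$, the definition of $h_K$ gives
$$h_K(u)\le\rho_K(v)\,v\cdot u\qquad(u\in\overline\Omega,\ v\in\Sigma),\tag{4}$$
with equality exactly when $u$ is an inner normal of $K$ at $\rho_K(v)v$.

**Cone volumes.** The inner unit normal $\nu(x)$ is unique at $\mathcal H^{n-1}$-almost every $x\in\partial K$. Hence $\alpha_K(v)=\nu(\rho_K(v)v)$ is defined for almost every $v\in\Sigma$.

The radial projection $x\mapsto v=x/|x|$ of $\partial K\cap\operatorname{int}C$ onto $\Sigma$ is a Lipschitz bijection with Jacobian
$$\frac{x\cdot\nu(x)}{|x|^n}=\frac{h_K(\nu(x))}{\rho_K(v)^n}.$$
Changing variables gives, for Borel $g\ge0$,
$$\int_\Omega g\,dV_K=\frac1n\int_\Sigma g(\alpha_K(v))\,\rho_K(v)^n\,dv.\tag{5}$$
This is the usual statement that a cone has volume $\frac1n\times\text{height}\times\text{base}$.

## 3. Proof of Theorem 1

**(a)** Take $u=\alpha_K(v)$ in (4). This gives an equality for $K$ and an inequality for $L$. Dividing,
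$$\frac{h_L}{h_K}(\alpha_K(v))\le\frac{\rho_L}{\rho_K}(v)\qquad\text{for almost every }v\in\Sigma.\tag{6}$$
Let $d\sigma=\frac1n\rho_K^n\,dv$ on $\Sigma$. By (5), $V_K$ is the image of $\sigma$ under $\alpha_K$. So (6), (1) and (3), in this order, give
$$\boxed{\,M_p\Big(\frac{h_L}{h_K};V_K\Big)\le M_p\Big(\frac{\rho_L}{\rho_K};\sigma\Big)\le M_n\Big(\frac{\rho_L}{\rho_K};\sigma\Big)=\Big(\frac{V(L)}{V(K)}\Big)^{1/n}.}\tag{7}$$
If equality holds, the continuous function $\rho_L/\rho_K$ is constant by (1), so $K$ and $L$ are dilates. Conversely, if $L=sK$, both sides equal $s$.

**(b)** Put
$$a=V(K)^{1/n},\qquad b=V(L)^{1/n},\qquad m=M_p^\tau(a,b),\qquad\lambda=\tau(b/m)^p.$$
Then $1-\lambda=(1-\tau)(a/m)^p$, so $0<\lambda<1$. By (4),
$$f(u)\le M_p^\tau(\rho_K(v),\rho_L(v))\,v\cdot u .$$
Hence (2) and (1) give, pointwise on $\Sigma$,
$$0<\rho_W\le M_p^\tau(\rho_K,\rho_L)=m\,M_p^\lambda\Big(\frac{\rho_K}a,\frac{\rho_L}b\Big)\le m\,M_n^\lambda\Big(\frac{\rho_K}a,\frac{\rho_L}b\Big).$$
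Take $n$th powers and integrate. By (3), $0<V(W)\le m^n$. Equality forces $\rho_K/a=\rho_L/b$, so $K$ and $L$ are dilates. Conversely, if $L=sK$, then $W=M_p^\tau(1,s)K$ and equality holds.

Now let $p\le1$. Then $M_p^\tau$ is concave and increasing, so $f=M_p^\tau(h_K,h_L)$ is concave and $1$-homogeneous on $\operatorname{int}C^*$. A supergradient $x$ of $f$ at $u_0\in\Omega$ therefore satisfies $x\cdot u\ge f(u)>0$ for all $u\in\operatorname{int}C^*$, and $x\cdot u_0=f(u_0)$. Thus $x\in C^{**}=C$ and $x\in W$, so $h_W(u_0)=f(u_0)$.

**(c)** Put $\varphi=h_L/h_K$. The hypothesis says that $dV_L=\varphi^p\,dV_K$. It follows that
$$M_p(\varphi;V_K)\,M_p(1/\varphi;V_L)=1.$$
Indeed, for $p\ne0$ the two factors are $(V(L)/V(K))^{1/p}$ and its reciprocal. For $p=0$ we have $V_K=V_L$, so we only need $\log\varphi$ to be integrable. This holds because $\varphi$ and $1/\varphi$ are integrable, by (a) with exponent $1$.

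The upper bounds that (a) gives for the two factors also have product $1$. So equality holds in (a), and $L=sK$ for some $s>0$. Taking total masses in $dV_L=\varphi^p\,dV_K$ gives $s^n=s^p$. Hence $s=1$. $\qquad\blacksquare$

## 4. Proof of Theorem 2

**Step 1: a maximizer.** Choose $R$ so that $\{x\in C:|x|\le R\}$ has volume greater than $1$. Every $C$-close $L$ with $V(L)\le1$ meets this set, so $0<h_L(u)\le R|u|$ on $\operatorname{int}C^*$. Let $m\in(0,R]$ be the supremum of $M_p(h_L;\mu)$ over these $L$, and let $(L_j)$ be a maximizing sequence.

The functions $h_{L_j}$ are concave and locally uniformly bounded. After passing to a subsequence, they converge locally uniformly on $\operatorname{int}C^*$ to a concave function $f\ge0$ [7, Theorem 10.9]. By concavity, either $f\equiv0$ or $f>0$ everywhere.

We now use uniform convergence if $\omega$ is compact, and dominated convergence if $p>0$. The case $f\equiv0$ would give $m=0$. Hence $f>0$ and $M_p(f;\mu)=m$.

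Let $K=[f|_\omega]$. By (2) and (4), $\rho_K\le\liminf_j\rho_{L_j}$, so $0<V(K)\le1$ by (3) and Fatou's lemma. Since $h_K\ge f$ on $\omega$, the set $K$ is a maximizer and $K=[h_K|_\omega]$. By scaling, $V(K)=1$.

**Step 2: the first variation.** Let $g$ be continuous with compact support in $\Omega$, and put $K_t=[h_Ke^{tg}|_\omega]$. By (2),
$$|\log\rho_{K_t}-\log\rho_K|\le|t|\,\|g\|_\infty.\tag{8}$$
In particular, $K_t$ is $C$-close.

The function $h_K$ is continuous on $\Omega$ by concavity. It is also upper semicontinuous and nonnegative on $\overline\Omega$, and zero on $\partial\Omega$. So it is continuous on $\overline\Omega$.

Fix $v$ for which $\alpha_K(v)$ is defined. Since $\overline\omega\subset\omega\cup\partial\Omega$, the supremum (2) defining $\rho_{K_t}(v)$ is attained at some $u_t\in\omega$. Testing the supremum for $K_t$ with $u_0$, and the one for $K$ with $u_t$, gives
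$$t\,g(u_0)\le\log\rho_{K_t}(v)-\log\rho_K(v)\le t\,g(u_t).$$
The vector $u_0$ gives equality in (4). By (8), so does every limit point of $u_t$ as $t\to0$. The normal at $\rho_K(v)v$ is unique, so $u_t\to u_0=\alpha_K(v)$. Therefore $\log\rho_{K_t}(v)$ has derivative $g(\alpha_K(v))$ at $t=0$.

By (8), for $|t|\le1$ the difference quotients of $\rho_{K_t}^n$ are bounded by a constant times $\rho_K^n$. Dominated convergence, (3) and (5) now give
$$\frac{d}{dt}\Big|_{t=0}V(K_t)=n\int_\Omega g\,dV_K .$$

**Step 3: conclusion.** Since $h_{K_t}\ge h_Ke^{tg}$ on $\omega$, the definition of $m$ and scaling give
$$M_p(h_Ke^{tg};\mu)\le m\,V(K_t)^{1/n},$$
with equality at $t=0$. So the logarithmic derivatives of the two sides agree at $t=0$:
$$\frac{\int g\,h_K^p\,d\mu}{\int h_K^p\,d\mu}=\frac1{V(K)}\int g\,dV_K .$$
As $g$ is arbitrary, $\mu=c\,S_{p,K}$ with the stated $c$.

If $\omega$ is compact, there is $\delta>0$ with $x\cdot u\ge\delta|x|$ for all $x\in C$ and $u\in\omega$. Then $C\setminus K$ lies in the ball of radius $R/\delta$ about the origin. Finally, $S_{p,sK}=s^{n-p}S_{p,K}$. So for $p\ne n$, the set $c^{1/(n-p)}K$ has $L_p$ surface area measure $\mu$. $\qquad\blacksquare$

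## 5. The range of $p$ is sharp

For $p=n$, the inequalities in Theorem 1(a) and (b) still hold, with the same proofs. Part (c) fails, because $S_{n,sK}=S_{n,K}$.

**Proposition 3.** *For every cone $C$ as above and every $p>n$, both inequalities fail for some pair of $C$-close sets.*

*Proof.* Fix $u\in\Omega$, and let $w_j\in\Omega$ converge to $w\in\partial\Omega$. Choose $a,b_j>0$ so that
$$K=\{x\in C:x\cdot u\ge a\},\qquad L_j=\{x\in C:x\cdot w_j\ge b_j\}$$
have covolume $1$. Then $b_j\to0$. Otherwise, by Fatou's lemma, $\{x\in C:x\cdot w<b\}$ would have finite volume for some $b>0$, contrary to $(*)$.

Hence $\rho_{L_j}\to0$ pointwise on $\Sigma$. For $N_j=K\cap L_j$, dominated convergence gives
$$V(N_j)=2-\frac1n\int_\Sigma\min(\rho_K,\rho_{L_j})^n\,dv\longrightarrow2 .$$

For (b), the set $W_j=[M_p^{1/2}(h_K,h_{L_j})]$ is contained in $2^{-1/p}N_j$. So $\liminf V(W_j)\ge2^{1-n/p}>1$, whereas (b) would give $V(W_j)\le1$.

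For (a), on the open set $\{\rho_K>\rho_{L_j}\}$ we have $\rho_{N_j}=\rho_K$ and $\alpha_{N_j}=u$. Thus $h_{N_j}(u)=h_K(u)$ for large $j$, and $\liminf V_{N_j}(\{u\})\ge1$ by (5). Therefore
$$\liminf_{j\to\infty} M_p\Big(\frac{h_K}{h_{N_j}};V_{N_j}\Big)\ge2^{-1/p}>2^{-1/n}=\lim_{j\to\infty}\Big(\frac{V(K)}{V(N_j)}\Big)^{1/n}.\qquad\blacksquare$$

## References

For the standard facts on convex sets used above, see [7, 8].

[1] W. Ai, Y. Yang, D. Ye, *The $L_p$ dual Minkowski problem for unbounded closed convex sets*, arXiv:2404.09804.

[2] W. Ai, D. Ye, B. Zhu, *The $L_p$ Minkowski problem for $C$-close sets: existence and continuity*, arXiv:2609.23962.

[3] F. Fillastre, *A short elementary proof of reversed Brunn–Minkowski inequality for coconvex bodies*, arXiv:1711.04272.

[4] Y. Huang, E. Lutwak, D. Yang, G. Zhang, *Geometric measures in the dual Brunn–Minkowski theory and their associated Minkowski problems*, Acta Math. 216 (2016).

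[5] A. Khovanskiĭ, V. Timorin, *On the theory of coconvex bodies*, Discrete Comput. Geom. 52 (2014).

[6] E. Milman, L. Rotem, *Complemented Brunn–Minkowski inequalities and isoperimetry for homogeneous and non-homogeneous measures*, Adv. Math. 262 (2014); arXiv:1308.5695.

[7] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[8] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[9] R. Schneider, *A Brunn–Minkowski theory for coconvex sets of finite volume*, Adv. Math. 332 (2018); arXiv:1706.03573.

[10] W. Shi, H. Jin, *The Orlicz Brunn–Minkowski inequality for $C$-coconvex sets*, arXiv:2612.11868.

[11] X. Wang, T. Xiang, *Dual Brunn–Minkowski inequality for $C$-star bodies*, arXiv:2312.07095.

[12] X. Wang, W. Xu, J. Zhou, B. Zhu, *Asymptotic theory of $C$-pseudo-cones*, arXiv:2410.14962.

[13] D. Xi, Z. Zhang, *The $L_p$ Brunn–Minkowski inequality for dual quermassintegrals*, Proc. Amer. Math. Soc. 150 (2022).

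[14] J. Yang, D. Ye, B. Zhu, *On the $L_p$ Brunn–Minkowski theory and the $L_p$ Minkowski problem for $C$-coconvex sets*, arXiv:2204.00860.

[15] Y. Zhao, *The dual Minkowski problem for negative indices*, Calc. Var. Partial Differential Equations 56 (2017).
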